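# A short proof of the exact sequence for locally trivial zero-cycles on Severi-Brauer fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to C$ be a Severi-Brauer fibration of squarefree index over a curve defined over a number field. González-Avilés showed that every element of the Tate-Shafarevich group of the Néron-Severi torus of $X$ is the characteristic class of an everywhere locally trivial zero-cycle. We give a proof in which no cycle or function has to be approximated. The cycle is obtained as a norm from an extension whose completions split the fibration at all bad primes.

*Mathematics Subject Classification:* 14C15, 14C25, 11R37.

## 0. Introduction.

Let $\pi\colon X\to C$ be a Severi-Brauer fibration over a smooth, projective, geometrically integral curve defined over a number field $k$. Write $CH_0(X/C)$ for the kernel of $\pi_*\colon CH_0(X)\to CH_0(C)$, and set
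$$
\text{Ш}\,CH_0(X/C)=\operatorname{Ker}\Big[CH_0(X/C)\to\prod_v CH_0(X_v/C_v)\Big].
$$
For conic bundles over $\mathbb P^1_k$, P. Salberger [12] identified this group with $\text{Ш}^1(T)$, where $T$ is the Néron-Severi torus of $X$. This confirmed a prediction of J.-L. Colliot-Thélène and J.-J. Sansuc [5]. A conjecture of S. Bloch [1] would have given the same identification over any base curve, but V. Suresh [13] found a counterexample over an elliptic curve. In 2005, C. D. González-Avilés determined what remains true [9, Theorem 0.1].

**Theorem 0.1.** *Suppose that $X\to C$ has squarefree index, and let $\Phi\colon CH_0(X/C)\to H^1(k,T)$ be its characteristic map. Then $\Phi$ induces an exact sequence*
$$
0\to \text{Ш}(\operatorname{Ker}\Phi)\to \text{Ш}\,CH_0(X/C)\to \text{Ш}^1(T)\to 0 .
$$

The content of the theorem is the surjectivity on the right. The proof in [9] applies an approximation lemma of E. Frossard [7, Lemma 3.3], which extends a result of Colliot-Thélène on conic bundles [4, Théorème 1.3]. The lemma is used twice, after a transfer reduction, and in a form sharpened by inspecting its proof. The arguments of [4] and [7] involve an effectivity theorem for zero-cycles, a Riemann-Roch substitute for Euclidean division, and a study of cycles on degenerate fibers. O. Wittenberg [14] later dispensed with these tools in describing the *image* of the localization map, but his theorems do not concern its kernel.

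The proof given here rests on one observation. If the fibration splits over every completion of a finite extension $K/k$ above a prime $v$, then any norm from $CH_0(X_K/C_K)$ is zero at $v$. We choose $K$ with this property at all bad primes, and use Artin reciprocity to lift the given class of $\text{Ш}^1(T)$ to $K$ through the norm map. Over $K$ no local condition is left to impose. The required function on $C_K$ is then *any* suitably integral function with prescribed values at the degenerate fibers, and it exists because restriction to a closed subscheme of an affine scheme is surjective.

Thus the approximation lemma and the tools listed above all disappear. There is no reduction to prime index and no separate treatment of real primes. Besides classical number theory and basic properties of Brauer and Chow groups, we use only the three background facts (A)–(C) of Section 1, on which [9] also relies.

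Several ingredients are borrowed. Prescribing the values of a function at the degenerate fibers, and lifting its zeros by the Hasse principle for Brauer groups, is Salberger's idea [12]. Lemma 1.2 is a simple case of D. Harari's formula for local invariants [10, Corollaire 2.4.3]. Linearly disjoint extensions with prescribed completions are a familiar tool for zero-cycles, notably in the work of Y. Liang [11]. A norm argument for tori appears, for another purpose, in [3, §6]. What appears to be new is the use of such an extension to remove the approximation problem altogether.

## 1. Preliminaries.

The word *prime* includes the archimedean primes, and a subscript $v$ denotes base change to $k_v$. For a finite set $S$ of primes containing the archimedean ones, $\mathcal O_S$ is the ring of $S$-integers of $k$, and $\mathcal O_{B,S}$ is its integral closure in a finite étale $k$-algebra $B$. The group $\text{Ш}^1(T)$ consists of the everywhere locally trivial elements of $H^1(k,T)$, and $\text{Ш}(\operatorname{Ker}\Phi)$ is defined likewise.

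Let $A$ be the central simple $k(C)$-algebra attached to the generic fiber of $\pi$. The groups and maps of Theorem 0.1 are birational invariants of $X$ over $C$. As in [9], we may therefore take $X$ to be an Artin model of $A$ [6].

Let $P_1,\dots,P_r$ be the closed points of $C$ at which $A$ ramifies, and let $k_i=k(P_i)$. The residue of $A$ at $P_i$ defines a cyclic extension $L_i/k_i$. Put
$$
E=\prod_i k_i,\qquad F=\prod_i L_i,\qquad N=N_{F/E},\qquad P=\operatorname{Spec}E\subset C,\qquad C^\circ=C\setminus P .
$$
Over $C^\circ$ the model $X$ is a Severi-Brauer scheme, whose class in $\operatorname{Br}C^\circ$ we again call $A$. So for a field $\ell\supset k$ and $x\in C^\circ(\ell)$, the fiber over $x$ has an $\ell$-point if and only if $A(x)=0$ in $\operatorname{Br}\ell$. If a function $g$ is invertible along $P$, we write $g(P)\in E^*$ for its restriction.

We need three facts from [6], which we quote as they are recalled in [9, §1]. In (B) and (C) the index is assumed squarefree.

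**(A)** [6, p. 201 and Lemme 3.5] There are exact sequences of tori
$$
1\to\mathbb G_m\to T\to T_0\to1,\qquad
1\to T_0\to \mathbb G_m\times R_{F/k}\mathbb G_m\to R_{E/k}\mathbb G_m\to 1,
$$
where the last map is $(c,b)\mapsto c^{-1}N(b)$. By Hilbert's Theorem 90 they give an injection $\iota$ and an isomorphism $\delta$,
$$
H^1(k,T)\xrightarrow{\ \iota\ }H^1(k,T_0)\xleftarrow{\ \delta\ }E^*/k^*NF^*,
$$
both compatible with extension of the base field.

**(B)** [6, Proposition 3.8] If $z$ is a zero-cycle on $X$ and $\pi_*z=\operatorname{div}g$ with $g$ invertible along $P$, then $\iota\Phi(z)=\delta(g(P))$. (The composite $\iota\Phi$ is called $\Phi_0$ in [9].)

**(C)** [6, Théorème 4.8] The local group $CH_0(X_v/C_v)$ is zero for almost all $v$.

If $r=0$, then $H^1(k,T)=0$ by (A) and Theorem 0.1 is trivial. We assume from now on that $r\ge1$.

By Tsen's theorem, we may fix a finite Galois extension $k'/k$ that contains every $L_i$ and is such that $A$ splits over $k'(C)$.

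**Lemma 1.1.** *Let $\ell$ be a field containing $k'$. Then $A(x)=0$ for all $x\in C^\circ(\ell)$, and $CH_0(X_\ell/C_\ell)=0$.*

*Proof.* The first assertion holds because $\operatorname{Br}C^\circ_{k'}$ injects into $\operatorname{Br}k'(C)$. For the second, $X_\ell$ is birational over $C_\ell$ to the product of $C_\ell$ with a projective space, and $CH_0$ is a birational invariant of smooth projective varieties over any field [8, 16.1.11]. ∎

Fix an affine open subset $U\subset C$ containing $P$, for instance the complement of a closed point of $C^\circ$.

**Lemma 1.2.** *For every sufficiently large finite set $S$ of primes, the inclusions $P\subset U\subset C$ extend to flat $\mathcal O_S$-schemes $\mathcal P\subset\mathcal U\subset\mathcal C$, with $\mathcal C$ projective, $\mathcal U$ affine and open, and $\mathcal P=\operatorname{Spec}\mathcal O_{E,S}$ closed, which have the following property.*

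*Let $\ell$ be a finite extension of $k_v$, where $v\notin S$, and let $\kappa$ be its residue field. Let $x\in C^\circ(\ell)$ satisfy $A(x)\neq0$. Then the reduction $\bar x\in\mathcal C(\kappa)$ lies in $\mathcal P(\kappa)$, and the corresponding homomorphism $\mathcal O_{E,S}\to\kappa$ does not extend to $\mathcal O_{F,S}$.*

*Proof.* Let $V_i\subset C_{L_i}$ be the open set on which $A$ is unramified. It contains the $L_i$-rational point defined by $P_i$, since $L_i$ kills the residue of $A$ at $P_i$. Let $V$ be the disjoint union of $C^\circ$ and the $V_i$. Then $V\to C$ is étale, the pull-back of $A$ extends to the class of an Azumaya algebra on $V$, and both $C^\circ\to C$ and $\operatorname{Spec}F\to C$ factor through $V$.

For $S$ large, all these data spread out over $\mathcal O_S$. We obtain $\mathcal P\subset\mathcal U\subset\mathcal C$, an étale morphism $\mathcal V\to\mathcal C$, and a class $\mathcal A\in\operatorname{Br}\mathcal V$ extending the pull-back of $A$. Moreover, both $\mathcal C\setminus\mathcal P\to\mathcal C$ and $\operatorname{Spec}\mathcal O_{F,S}\to\mathcal C$ factor through $\mathcal V$.

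If the conclusion fails for $x$, then $\bar x$ lifts to $\mathcal V(\kappa)$. By Hensel's lemma, $x\in\mathcal C(\mathcal O_\ell)$ lifts to some $y\in\mathcal V(\mathcal O_\ell)$. Then $A(x)$ is the image of $\mathcal A(y)\in\operatorname{Br}\mathcal O_\ell=0$, a contradiction. ∎

Finally, we use the following classical results [2, Chapters VII and VIII].

- The Artin map $(\,\cdot\,,L/K)$ of a cyclic extension of number fields is trivial on principal ideles and on norms, and is compatible with norm maps under change of $K$. If $L/K$ is unramified at every prime, it factors through the ideal class group and sends a prime ideal to its Frobenius.
- Every ideal class of a number field contains a prime ideal.
- (Hasse) In a cyclic extension, an element that is everywhere a local norm is a norm.
- (Brauer-Hasse-Noether) A Brauer class over a number field that vanishes in every completion is zero.

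## 2. The proof.

Fix a finite set $S$ as in Lemma 1.2 that contains the archimedean primes and the primes ramified in $k'$. We first construct the auxiliary field, then the values of a function along $P$, and then the function itself.

**Lemma 2.1.** *Let $\Sigma$ be a finite set of primes disjoint from $S$. There is a finite extension $K/k$ such that*

(i) *every completion of $K$ above $S$ contains a copy of $k'$;*

(ii) *$K\otimes_kk'$ is a field;*

(iii) *every prime of $\Sigma$ splits completely in $K$.*

*Proof.* Choose a finite prime $v_0\notin S\cup\Sigma$ that splits completely in $k'$. For $v\in S\cup\Sigma\cup\{v_0\}$, choose a monic separable polynomial $p_v\in k_v[t]$ of degree $[k':k]$ as follows. For $v\in S$, take the minimal polynomial of a primitive element of $k'/k$. For $v\in\Sigma$, take a product of linear factors. For $v=v_0$, take an irreducible polynomial.

By weak approximation and Krasner's lemma, there is a monic $p\in k[t]$ with $k_v[t]/(p)\simeq k_v[t]/(p_v)$ for all these $v$. Put $K=k[t]/(p)$. Since $k'$ embeds in $k_{v_0}$, the polynomial $p$ is irreducible over $k'$. This gives (ii), while (i) and (iii) hold by construction. ∎

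For such a field $K$, put $K_i=K\otimes_kk_i$ and $M_i=K\otimes_kL_i$. These are fields by (ii), and restriction identifies $\operatorname{Gal}(M_i/K_i)$ with $\operatorname{Gal}(L_i/k_i)$. Write $E_K=\prod K_i$ and $F_K=\prod M_i$.

The extension $M_i/K_i$ is unramified outside $S$ because $k'/k$ is, and it splits completely above $S$ by (i). Hence **$M_i/K_i$ is unramified at every prime**, including the archimedean ones.

**Lemma 2.2.** *Let $\eta\in E^*$ lie in $k_v^*NF_v^*$ for every $v$. Then there exist a field $K$ satisfying* (i) *and* (ii)*, a fractional ideal $\mathfrak c$ of $K$, and an element $\theta=(\theta_i)\in E_K^*$ such that*

(a) *$\theta_i\mathcal O_{K_i}=\mathfrak c\,\mathfrak q_i$ for each $i$, where $\mathfrak q_i$ is a prime ideal of $K_i$ that splits completely in $M_i$;*

(b) *$N_{K/k}(\theta)\in\eta\,k^*NF^*$.*

*Proof.* Each $NF_v^*$ is open in $E_v^*$. By weak approximation, we may multiply $\eta$ by an element of $k^*$ and assume that $\eta\in NF_v^*$ for all $v\in S$. The same holds at every $v\notin S$ at which $\eta$ is a unit, since $F/E$ is unramified there. So there is an idele $c=(c_v)$ of $k$, with $c_v=1$ outside a finite set $\Sigma$ disjoint from $S$, such that
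$$
\eta/c_v\in NF_v^*\quad\text{for all }v. \tag{1}
$$

Take $K$ as in Lemma 2.1. Let $c'$ be the idele of $K$ that equals $c_v$ at one prime above each $v\in\Sigma$, and equals $1$ elsewhere. By (iii), $N_{K/k}(c')=c$. Let $\mathfrak c$ be the ideal of $c'$. By norm compatibility of the Artin map and by (1),
$$
(c',M_i/K_i)=(c,L_i/k_i)=(\eta_i,L_i/k_i)=1 .
$$
Since $M_i/K_i$ is unramified everywhere, this says that the ideal class of $\mathfrak c\,\mathcal O_{K_i}$ has trivial Artin symbol. Choose a prime ideal $\mathfrak q_i$ in the inverse class, and a generator $\theta_i$ of $\mathfrak c\,\mathfrak q_i$. The Frobenius of $\mathfrak q_i$ is trivial, which proves (a).

The idele $\theta_i/c'$ is a unit at every finite prime other than $\mathfrak q_i$. The extension $M_i/K_i$ is unramified at those primes, and it is split at $\mathfrak q_i$ and at the archimedean primes. Therefore $\theta_i/c'$ is everywhere a local norm from $M_i$. Applying $N_{K/k}$ and using transitivity of norms, we get
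$$
N_{K/k}(\theta)/c_v\in NF_v^*\quad\text{for all }v.
$$
Comparing with (1), we see that $N_{K/k}(\theta)/\eta$ is everywhere a local norm from $F$. Each $L_i/k_i$ is cyclic, so this element lies in $NF^*$ by Hasse's theorem. This proves (b). ∎

**Lemma 2.3.** *Let $K$, $\mathfrak c$ and $\theta$ be as in Lemma 2.2. There exist a regular function $f$ on $U_K$ and a zero-cycle $z'$ on $X_K$ such that $f(P)=\theta$ and $\pi_*z'=\operatorname{div}f$ on $C_K$.*

*Proof.* Put $R=\Gamma(\mathcal U,\mathcal O)\otimes_{\mathcal O_S}\mathcal O_{K,S}\subset K[U]$. The rings $\mathcal O_{E,S}$ and $\mathcal O_{F,S}$ are étale over $\mathcal O_S$, so their base changes to $\mathcal O_{K,S}$ are $\mathcal O_{E_K,S}$ and $\mathcal O_{F_K,S}$. As $\mathcal P$ is closed in the affine scheme $\mathcal U$, the restriction map $R\to\mathcal O_{E_K,S}$ is onto. By (a), $\theta$ belongs to $\mathfrak c\,\mathcal O_{E_K,S}$. We may therefore choose
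$$
f\in\mathfrak cR\quad\text{with}\quad f(P)=\theta .
$$

Let $Q$ be a zero or a pole of $f$ on $C_K$. Since $\theta$ is invertible, $Q$ lies in $C^\circ_K$. We claim that $A(Q)=0$ in $\operatorname{Br}K(Q)$.

Suppose not. By the Brauer-Hasse-Noether theorem, there is a completion $\ell$ of $K(Q)$ such that the point $x\in C^\circ(\ell)$ defined by $Q$ has $A(x)\ne0$. By (i) and Lemma 1.1, $\ell$ does not lie above $S$. Let $\kappa$ be its residue field. Lemma 1.2 shows that $\bar x\in\mathcal P(\kappa)\subset\mathcal U(\kappa)$, whence $x\in\mathcal U(\mathcal O_\ell)$. In particular $Q$ is not a pole of $f$, and so $f(x)=0$.

The point $\bar x$ defines an $\mathcal O_{K,S}$-algebra homomorphism $\varphi\colon\mathcal O_{E_K,S}\to\kappa$. For every $h\in R$, the element $h(x)\in\mathcal O_\ell$ reduces to $\varphi(h|_P)$. Taking $h=\lambda f$ with $\lambda\in\mathfrak c^{-1}$, we find that
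$$
\varphi(\lambda\theta)=0\quad\text{for all }\lambda\in\mathfrak c^{-1}.
$$
By (a), the elements $\lambda\theta$ generate the ideal $\mathfrak q_1\mathcal O_{K_1,S}\times\dots\times\mathfrak q_r\mathcal O_{K_r,S}$. So $\varphi$ factors through the residue field of some $\mathfrak q_i$. This prime splits completely in $M_i$, hence $\varphi$ extends to $\mathcal O_{F_K,S}$. Restricting the extension to $\mathcal O_{F,S}$ contradicts Lemma 1.2, and the claim follows.

Consequently each zero or pole $Q$ of $f$ lifts to a closed point $\tilde Q$ of $X_K$ with the same residue field. Take $z'=\sum_Q\operatorname{ord}_Q(f)\,\tilde Q$. ∎

**Proof of Theorem 0.1.** The map $\Phi$ commutes with localization. It therefore sends $\text{Ш}\,CH_0(X/C)$ into $\text{Ш}^1(T)$, and the kernel of this restriction is $\text{Ш}(\operatorname{Ker}\Phi)$ by definition. It remains to prove surjectivity.

By (C), we may take the set $S$ above so large that $CH_0(X_v/C_v)=0$ for all $v\notin S$. Let $\alpha\in\text{Ш}^1(T)$. By (A), $\iota(\alpha)=\delta(\eta)$ for some $\eta\in E^*$ that lies in $k_v^*NF_v^*$ for every $v$. Lemmas 2.2 and 2.3 provide $K$, $\theta$, $f$ and $z'$. Let $z=N_{K/k}(z')$ be the push-forward of $z'$ along $X_K\to X$, and let $g=N_{K/k}(f)$. Then
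$$
\pi_*z=\operatorname{div}g,\qquad g(P)=N_{K/k}(\theta)\in\eta\,k^*NF^* .
$$
So the class of $z$ lies in $CH_0(X/C)$, and (B) gives $\iota\Phi(z)=\delta(\eta)=\iota(\alpha)$. Since $\iota$ is injective, $\Phi(z)=\alpha$.

For $v\notin S$, the class $z_v$ is zero by the choice of $S$. For $v\in S$, push-forward commutes with flat base change [8, Proposition 1.7], so
$$
z_v=\sum_{w\mid v}N_{K_w/k_v}(z'_w),\qquad z'_w\in CH_0(X_{K_w}/C_{K_w}).
$$
Each group $CH_0(X_{K_w}/C_{K_w})$ is zero by (i) and Lemma 1.1. Thus $z\in\text{Ш}\,CH_0(X/C)$, and the proof is complete. ∎

**Remark 2.4.** The transfer used here is not a restriction-corestriction argument of the kind found in [7] and [9]. Restricting $\eta$ to $K$ and taking the norm back would raise it to the power $[K:k]$, which typically kills its class. Lemma 2.2 instead finds a preimage of that class under the norm. The method produces only cycles that vanish at $S$. It does not recover Lemmas 2.1 and 2.3 of [9], which deal with arbitrary local classes, and Theorem 0.1 does not need them.

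**Remark 2.5.** None of the five lemmas uses the hypothesis on the index, and (C) holds for every index by [14, §2]. The same construction therefore proves the following for an arbitrary algebra $A$. If $\eta\in E^*$ lies in $k_v^*NF_v^*$ for all $v$, then there is an everywhere locally trivial zero-cycle $z$ on $X$ with $\pi_*z=\operatorname{div}g$, where $g$ is invertible along $P$ and $g(P)\in\eta\,k^*NF^*$.

## References

[1] S. Bloch, *Algebraic K-theory, motives, and algebraic cycles*, Proc. ICM (Kyoto, 1990), 43–54.

[2] J. W. S. Cassels and A. Fröhlich (eds.), *Algebraic Number Theory*, Academic Press, 1967.

[3] X. Chen, *Special values of zeta functions, higher Fitting ideals and the Birch–Tate formula for tori*, arXiv:2612.06070.

[4] J.-L. Colliot-Thélène, *Principe local-global pour les zéro-cycles sur les surfaces réglées*, J. Amer. Math. Soc. **13** (2000), 101–127.

[5] J.-L. Colliot-Thélène and J.-J. Sansuc, *On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch*, Duke Math. J. **48** (1981), 421–447.

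[6] E. Frossard, *Groupe de Chow de dimension zéro des fibrations en variétés de Severi-Brauer*, Compositio Math. **110** (1998), 187–213.

[7] E. Frossard, *Obstruction de Brauer-Manin pour les zéro-cycles sur des fibrations en variétés de Severi-Brauer*, J. reine angew. Math. **557** (2003), 81–101.

[8] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[9] C. D. González-Avilés, *On the Hasse principle for zero-cycles on Severi-Brauer fibrations*, arXiv:math/0505294 (2005).

[10] D. Harari, *Méthode des fibrations et obstruction de Manin*, Duke Math. J. **75** (1994), 221–260.

[11] Y. Liang, *Arithmetic of 0-cycles on varieties defined over number fields*, Ann. Sci. Éc. Norm. Supér. (4) **46** (2013), 35–56.

[12] P. Salberger, *Zero-cycles on rational surfaces over number fields*, Invent. Math. **91** (1988), 505–524.

[13] V. Suresh, *Zero cycles on conic fibrations and a conjecture of Bloch*, K-Theory **10** (1996), 597–610.

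[14] O. Wittenberg, *Zéro-cycles sur les fibrations au-dessus d'une courbe de genre quelconque*, Duke Math. J. **161** (2012), 2113–2166; arXiv:1010.1883.
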